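\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cA}{{\cal A}}
\newcommand{\cH}{{\cal H}}
\newcommand{\tr}{{\rm tr}}

\begin{document}
\title{Exact equivalence of a one dimensional $t-J$ model with integrable
impurities to the pure chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the infinite supersymmetric $t-J$ chain with integrable
impurities has the same dynamics as the pure chain, up to an isomorphism of
the algebra of observables. The positions, rapidities and concentration of the
impurities are arbitrary. Response functions on host sites and two-terminal
currents therefore take exactly their pure values, at all times and all
positive temperatures. For one impurity of rapidity $\theta$, we show by upper
and lower bounds in operator norm that the isomorphism spreads the impurity
over the length $\xi=1/|\log\tanh(\pi|\theta|/2)|$. The string hypothesis is
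not used.
\end{abstract}
\maketitle

Integrable impurities are among the few defects in a correlated host that can
be treated without approximation. The subject goes back to the spin-$S$
impurity of Andrei and Johannesson \cite{AJ}. Bares constructed a defect in the
supersymmetric $t-J$ model by shifting the spectral parameter at one site of
the transfer matrix, and derived its thermodynamics at high and low temperature
from the string hypothesis \cite{Bares}. He found that the defect is screened,
and that to first order in the inverse temperature its response is proportional
to that of the host. Transport was left open. For the $XXZ$ chain,
Schmitteckert, Schwab and Eckern noticed that the spectrum does not depend on
where such defects are placed \cite{SSE}, and Eckle, Punnoose and R\"omer
traced this to the absence of backscattering \cite{EPR}. Bed\"urftig, Essler
and Frahm found that a four-state impurity leaves the dc conductivity of the
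$t-J$ chain unchanged \cite{BEF}. Kl\"umper and Zvyagin obtained the
thermodynamics of spin chains with random impurities \cite{KZ}. For these
chains, Essler, van den Berg and Gritsev established ballistic transport at
infinite temperature through Mazur bounds \cite{EBG}, and Agrawal,
Gopalakrishnan and Vasseur developed the hydrodynamics \cite{AGV}. It is also
well known that the Yang-Baxter equation allows one to displace an
inhomogeneity without changing the spectrum \cite{Baxter,Bajnok,Sinha}.

These works deal with spectra, thermodynamic functions and long-time transport.
In this letter we compare the full time evolutions of the impure and the pure
chain, and show that they are isomorphic. The idea is to use the Yang-Baxter
displacement to push every impurity to infinity. A departing impurity might
take information with it, as a decoupled site certainly does. The pure chain
would then account for only a part of the impure one, and the remainder could
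hold localized degrees of freedom. Our main task is to show that nothing is
carried away, whatever the state of the chain. This requires an estimate in
operator norm, which we obtain with the optimal exponential rate. Its closest
precedents are the asymptotic unitarity of the Heisenberg transfer matrix in
the weaker Hilbert-Schmidt norm \cite{IMP}, and the study of the partial swap as
a quantum memory channel by Kretschmann and Werner \cite{KW}.

Each site $x$ has the three states $p=0,\uparrow,\downarrow$, with parities
$[0]=0$ and $[\uparrow]=[\downarrow]=1$. The Hubbard operators $e_x^{pq}$ have
parity $[p]+[q]$. On different sites they commute, except that two odd ones
anticommute. We write $\cA_S$ for the $C^*$-algebra generated by the sites in a
set $S$, and $\cA$ for that of the whole chain. Operators involving finitely
many sites are called local; they are dense in $\cA$. The normalized partial
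trace $E_x$ is defined by $E_x(Ye_x^{pq})=Y\delta_{pq}/3$ for $Y$ not involving
$x$. It is a positive map of norm one, and factors that do not involve $x$ can
be pulled out of it. The graded permutation
$P_{xy}=\sum_{pq}(-1)^{[q]}e_x^{pq}e_y^{qp}$ is an even unitary that exchanges
the two sites. The $t-J$ bond operator of ref.~\cite{Bares}, with $J=2$, is
$H_{xy}=1-P_{xy}$. The $R$-matrix is
\begin{equation}
R_{xy}(u)=\frac{u+iP_{xy}}{u+i}\;,\qquad
R_{xy}(u)^{-1}=R_{xy}(-u)=R_{xy}(\bar u)^\dagger\;,
\label{R}
\end{equation}
so that $R_{xy}(u)$ is unitary for real $u$.

The chain consists of host sites $j\in\mathbb Z$ and of impurity sites. Between
the hosts $j$ and $j+1$ there is a finite, possibly empty, ordered list $C_j$
of impurities. Impurity $a$ has a real rapidity $\theta_a$ and the coupling
$g_a=\theta_a^2/(1+\theta_a^2)<1$. We assume no bound on the rapidities or on
the lengths of the lists. The Hamiltonian between the hosts $-n$ and $n$ is
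$\cH_n=\sum_{j=-n}^{n-1}h_j(C_j)$, where
\begin{equation}
h_j(\emptyset)=H_{j,j+1}\;,\qquad
h_j(Ca)=R_{a,j+1}(\theta_a)^{-1}\,h_j(C)\,R_{a,j+1}(\theta_a)
+(1-g_a)H_{a,j+1}\;.
\label{h}
\end{equation}
Here $Ca$ is the list $C$ followed by $a$. Equation (\ref{h}) is the density of
$-i\partial_v\log{\rm str}_o\prod_xR_{ox}(v+\theta_x)$ at $v=0$, with an
auxiliary site $o$ and with $\theta_x=0$ on the hosts. For a single impurity it
gives
\begin{equation}
h_j(a)=gH_{j,j+1}+(1-g)(H_{ja}+H_{a,j+1})
+\frac{i\theta}{1+\theta^2}\,[H_{j,j+1},H_{ja}]\;.
\label{single}
\end{equation}
For $\theta\ge0$ this is exactly the defect of ref.~\cite{Bares}, including its
three-body term. Our results are the following.

\medskip
\noindent{\bf Theorem 1.} {\it Let $\Lambda$ be a nonempty finite interval of
sites, and call the impurities outside $\Lambda$ outer. Let $\cA'$, $\cH'_n$
and $\tau'_t$ be the algebra, the Hamiltonians and the time evolution of the
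chain with all outer impurities deleted. Then
$\tau_t(X)=\lim_ne^{it\cH_n}Xe^{-it\cH_n}$ exists in norm for all $X\in\cA$,
and there is a $*$-isomorphism $\alpha$ of $\cA$ onto $\cA'$ such that
\begin{equation}
\alpha\circ\tau_t=\tau'_t\circ\alpha\quad(t\in\mathbb R)\;,\qquad
\alpha(X)=X\quad(X\in\cA_\Lambda)\;.
\label{main}
\end{equation}
The same $\alpha$ works if a uniform chemical potential, a uniform magnetic
field and an even Hermitian $V\in\cA_\Lambda$ are added to both Hamiltonians.}

\medskip
If $\Lambda$ contains no impurity, for instance if it is a single host site,
the primed chain is the pure $t-J$ chain.

\medskip
\noindent{\bf Theorem 2.} {\it Suppose that there is one impurity $a$, of
rapidity $\theta$, between the hosts $0$ and $1$. Let $\cA_{\le r}$ be the
algebra of the hosts $j\le r$. Exactly one $*$-isomorphism $\alpha$ onto the
algebra of the pure chain intertwines the two evolutions and fixes
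$\cA_{\le0}$ pointwise. For $r\ge1$, the distance
\[
\Delta_r=\sup_{X\in\cA_a,\;\|X\|\le1}\;\inf_{Y\in\cA_{\le r}}\|\alpha(X)-Y\|
\]
satisfies}
\begin{equation}
\tfrac13\,\kappa^r\le\Delta_r\le30\,r\,\kappa^r\;,\qquad
\kappa=\tanh(\pi|\theta|/2)\;.
\label{sharp}
\end{equation}

We first derive the estimate on which both theorems rest. It holds for a graded
site space of any dimension $d\ge2$, with $1/d$ in place of $1/3$ in the
definition of $E_x$. Take $r\ge1$ sites $1,\dots,r$ and three further sites
$a,b,c$. For $x=a,b,c$ put $T_x(u)=R_{xr}(u)\cdots R_{x1}(u)$, and define
\begin{equation}
W(u)=T_a(u)^{-1}P_{ab}\,T_a(u)\;,\qquad F(u)=(1-E_a)W(u)\;.
\end{equation}
Thus $F$ measures how much the outgoing impurity still depends on the incoming
one.

\medskip
\noindent{\bf Lemma.} {\it For $|{\rm Im}\,u|\le1/2$ one has
$\|F(u)\|\le15\,r\,|\tanh(\pi u/2)|^r$.}

\medskip
The proof has three steps. First, $F$ has a zero of order at least $r$ at
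$u=0$. Indeed, $W$ is obtained from $P_{ab}$ by conjugating successively with
$R_{ar},\dots,R_{a1}$. When $R_{aj}$ is applied, the operator $Z$ obtained so
far does not involve $j$. Hence $E_aZ$ commutes with $R_{aj}$, and
\[
(1-E_a)\big(R_{aj}^{-1}ZR_{aj}\big)
=(1-E_a)\big(R_{aj}^{-1}\,[(1-E_a)Z]\,R_{aj}\big)\;.
\]
On operators that do not involve $j$, the linear map
$Y\mapsto(1-E_a)(R_{aj}^{-1}YR_{aj})$ is analytic near $u=0$. It vanishes at
$u=0$, because $R_{aj}(0)=P_{aj}$. Each of the $r$ conjugations therefore
contributes a factor $u$.

Second, we bound $W$ on the line ${\rm Im}\,u=1/2$, where $\bar u=u-i$. Write
$A_x=T_x(u-i)$ and $B_x=T_x(u)$. By (\ref{R}), $A_x^\dagger=B_x^{-1}$, so that
$W=A_a^\dagger B_bP_{ab}$. The norm of $A_a^\dagger$ alone is exponentially
large in $r$. We shall compare $A_a^\dagger B_b$ with $A_cB_b$, which can be
controlled by fusion \cite{KRS}. Put
\[
m_j=R_{cj}(u-i)R_{bj}(u)\;,\quad m'_j=R_{bj}(u)R_{cj}(u-i)\;,\quad
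\Pi_\pm=\tfrac12(1\pm P_{bc})\;,\quad K=P_{bj}+P_{cj}\;.
\]
From $P_{cj}P_{bj}=P_{bj}P_{bc}$ and $P_{bj}P_{cj}=P_{bc}P_{bj}$ we get
\begin{equation}
\begin{aligned}
u(u+i)\,m_j&=u(u-i+iK)+2P_{bj}\Pi_-\;,\\
u(u+i)\,m'_j&=u(u-i+iK)+2\Pi_-P_{bj}\;.
\end{aligned}
\label{fusion}
\end{equation}
The operator $K$ commutes with $\Pi_\pm$, and $2\Pi_-P_{bj}\Pi_-=K\Pi_-$. It
follows that $\Pi_-m_j\Pi_+=0$ and
\[
\Pi_+m_j\Pi_+=\frac{u-i+iK}{u+i}\,\Pi_+\;,\qquad
\Pi_-m_j\Pi_-=\frac{(u-i)(u+iK)}{u(u+i)}\,\Pi_-\;.
\]
Since $K^2=2+KP_{bc}$, the eigenvalues of $K$ are $2,-1$ on the range of
$\Pi_+$ and $1,-2$ on the range of $\Pi_-$. On our line $|u-2i|=|u+i|$ and
$|u-i|=|u|$, so both diagonal blocks of $m_j$ are unitary. The remaining block
$\Pi_+m_j\Pi_-$ has norm at most $2/|u(u+i)|\le8/3$. In the product
$A_cB_b=m_r\cdots m_1$ it can occur at most once in each nonzero term, whence
\begin{equation}
\|A_cB_b\|\le1+8r/3\;.
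\label{AB}
\end{equation}
Equation (\ref{fusion}) also gives $\Pi_-m_j=m'_j\Pi_-$, and so
$\Pi_-A_cB_b=B_bA_c\Pi_-$. Multiplying on both sides by
$B_b^{-1}=A_b^\dagger$ yields $A_b^\dagger\Pi_-A_c=A_c\Pi_-A_b^\dagger$.
Multiplying this on the right by $P_{bc}$ yields
$A_b^\dagger\Pi_-A_b=A_c\Pi_-A_c^\dagger$. With $(c,b)$ renamed $(a,c)$, we
have shown that
\begin{equation}
A_a\,\frac{1-P_{ac}}2\,A_a^\dagger
=A_c^\dagger\,\frac{1-P_{ac}}2\,A_c\le A_c^\dagger A_c\;.
\label{normal}
\end{equation}
Now multiply (\ref{normal}) by $B_b^\dagger$ on the left and by $B_b$ on the
right, and apply $E_c$. The product $A_a^\dagger B_b$ does not involve $c$.
Moreover $E_cP_{ac}=d^{-1}\sum_p(-1)^{[p]}e_a^{pp}$, so that
$E_c(1-P_{ac})/2\ge1/4$. With (\ref{AB}) we obtain
\[
\|W(u)\|=\|A_a^\dagger B_b\|\le2\|A_cB_b\|\le2(1+8r/3)\;.
\]
The same bound holds on ${\rm Im}\,u=-1/2$, because $W(\bar u)=W(u)^\dagger$.
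Hence $\|F\|\le4(1+8r/3)\le15r$ on both lines.

Third, $F$ is rational, bounded at infinity, and has poles only at $\pm i$. In
the strip $|{\rm Im}\,u|\le1/2$ the function $\tanh(\pi u/2)$ has just one
zero, a simple one at $u=0$. Its modulus is one on the boundary and tends to
one at infinity. So $F(u)/\tanh^r(\pi u/2)$ is holomorphic and bounded in the
strip, and the maximum principle for a strip, applied to its matrix elements,
proves the Lemma.

We use the Lemma as follows. Let $T=T_a(\theta)$ with $\theta$ real, and let $X$
be any local operator that does not involve the sites $1,\dots,r$. Choose for
$b$ an extra site not involved in $X$, and put $Z=TXT^{-1}$. Then
$(1-E_a)Z=E_b(Z-P_{ab}ZP_{ab})$, whose norm is at most
$\|[Z,P_{ab}]\|=\|[X,W]\|$. The operator $E_aW$ is even and involves only
$b,1,\dots,r$, so it commutes with $X$. Therefore
\begin{equation}
\|(1-E_a)\,TXT^{-1}\|\le\varepsilon_r\|X\|\;,\qquad
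\varepsilon_r=30\,r\tanh^r(\pi|\theta|/2)\;.
\label{forget}
\end{equation}
We set $\varepsilon_0=2$, which makes (\ref{forget}) true for $r=0$ as well.
For ungraded sites, $T^{-1}X_aT=d\,E_b(WX_b)$ for any one-site operator $X$.
The Lemma thus also shows that the partial swap channel loses its memory at
every angle for which it is not the identity, as was expected in
ref.~\cite{KW}.

We now prove Theorem 1. The displacement of an impurity $a$ across the host $j$
is expressed by
\begin{equation}
R_{aj}(\theta_a)\big[h_{j-1}(Ca)+h_j(C')\big]R_{aj}(\theta_a)^{-1}
=h_{j-1}(C)+h_j(aC')\;.
\label{move}
\end{equation}
This is a differentiated Yang-Baxter equation, and it is quickly verified. By
(\ref{h}), it is equivalent to
$(1-g_a)H_{aj}+R_{aj}h_j(C')R_{aj}^{-1}=h_j(aC')$. For empty $C'$ both sides
equal (\ref{single}). Appending an impurity to $C'$ applies the same step
(\ref{h}) to both sides, and the operators in that step commute with $R_{aj}$
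and $H_{aj}$. This proves (\ref{move}). Read backwards, it moves an impurity to
the left by means of $R_{aj}(-\theta_a)$.

For a host $j$ outside $\Lambda$, let $a_1,\dots,a_k$ be the impurities between
$\Lambda$ and $j$, in order of increasing distance from $\Lambda$. Put
\[
Q_j=R_{a_1j}(\pm\theta_{a_1})\cdots R_{a_kj}(\pm\theta_{a_k})\;,
\]
with the upper sign to the right of $\Lambda$ and the lower sign to the left.
Take $n$ so large that $\Lambda$ lies between the hosts $\pm(n-1)$. Let $U_n$ be
the product of the $Q_j$ with $|j|\le n$, where those nearer to $\Lambda$ act
first, that is, stand further to the right. Factors from opposite sides of
$\Lambda$ commute. Conjugation by $Q_j$ carries $a_k,\dots,a_1$ in turn across
$j$, so (\ref{move}) gives
\begin{equation}
U_n\cH_{n+1}U_n^{-1}=\cH'_n+\Gamma_n\;.
\label{pushed}
\end{equation}
Here $\Gamma_n$ consists of the two end terms $h_{-n-1}$ and $h_n$, which now
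contain all the displaced impurities. It is even, and it involves only outer
impurities and the hosts $\pm n$, $\pm(n+1)$.

Two $R$-matrices with no site in common commute. We can therefore regroup $U_n$
as a product of factors $T_{a,n}$, one for each displaced impurity, where the
impurities farthest from $\Lambda$ act first. The factor $T_{a,n}$ is the
product of the $R_{aj}(\pm\theta_a)$ over the hosts beyond $a$ with $|j|\le n$,
the nearest acting first. Let $X$ be local, and choose $n_0$ so that $\Lambda$,
$a$ and the support of $X$ lie between the hosts $\pm n_0$. Put
$X_n=T_{a,n}XT_{a,n}^{-1}$. We apply (\ref{forget}) to $X_{n_0}$ and the next
$r$ hosts. All later $R$-matrices commute with $E_aX_{n_0+r}$, so
\begin{equation}
\|X_n-E_aX_{n_0+r}\|\le\varepsilon_r\|X\|\qquad(n\ge n_0+r)\;.
\label{cauchy}
\end{equation}
Since $\varepsilon_r\to0$, the limit $\gamma_a(X)=\lim_nX_n$ exists. It extends
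to an isometric $*$-endomorphism of $\cA$, and the convergence then holds on
all of $\cA$. By (\ref{cauchy}), $\gamma_a$ removes $a$ from the support of an
operator and adds only host sites.

In $U_nXU_n^{-1}$, the factors $T_{a,n}$ of impurities beyond the support of
$X$ act first and leave $X$ unchanged. A fixed finite number of factors
remains, and each defines a convergent sequence of isometries. Hence
\begin{equation}
\alpha(X)=\lim_{n\to\infty}U_nXU_n^{-1}
\end{equation}
exists and is obtained by applying finitely many $\gamma_a$ to $X$. These
include one for each outer impurity in the support of $X$, so
$\alpha(X)\in\cA'$. The map $\alpha$ extends to an isometric $*$-homomorphism
from $\cA$ to $\cA'$. It fixes $\cA_\Lambda$, since no $R$-matrix touches
$\Lambda$. If $Y\in\cA'$ is supported between the hosts $\pm n$, then the $Q_j$
with $|j|>n$ commute with $Y$, and so
\begin{equation}
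\alpha(U_n^{-1}YU_n)=Y\;.
\label{inverse}
\end{equation}
The range of $\alpha$ is thus dense. It is also closed, so $\alpha$ is onto.

It remains to compare the evolutions. Let $Y\in\cA'$ be local, let $n$ be large,
and put $Y_n(t)=e^{it\cH'_{n-1}}Ye^{-it\cH'_{n-1}}$. The primed chain has
bounded even interactions of finite range. The Lieb-Robinson bound
\cite{LR,NSY} therefore gives $Y_n(t)\to\tau'_t(Y)$. It also gives
$\|[H_{-n,-n+1}+H_{n-1,n},Y_n(t)]\|\to0$, uniformly for bounded $t$. Since
$\Gamma_n$ commutes with $\cH'_{n-1}$ and with $Y$, Duhamel's formula yields
\[
\big\|e^{it(\cH'_n+\Gamma_n)}Ye^{-it(\cH'_n+\Gamma_n)}-Y_n(t)\big\|
\le\Big|\int_0^t\big\|[H_{-n,-n+1}+H_{n-1,n},Y_n(s)]\big\|\,ds\Big|\to0\;,
\]
however large $\|\Gamma_n\|$ may be. For $X=\alpha^{-1}(Y)$, equations
(\ref{pushed}) and (\ref{inverse}) now give
\[
e^{it\cH_{n+1}}Xe^{-it\cH_{n+1}}=U_n^{-1}Y_n(t)U_n+o(1)
=\alpha^{-1}(Y_n(t))+o(1)\longrightarrow\alpha^{-1}(\tau'_t(Y))\;.
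\]
Such $X$ are dense and the evolutions are isometric. Hence $\tau_t$ exists on
$\cA$ and satisfies (\ref{main}). Finally, $U_n$ commutes with $V$ and with the
total charge and spin between the hosts $\pm(n+1)$. The on-site terms of the
sites in $\Gamma_n$ can be included in $\Gamma_n$, and the argument is then
unchanged. This completes the proof of Theorem 1.

For bounded rapidities, $\alpha$ enlarges supports at most linearly in the
number of impurities. Take $\Lambda=\{0\}$, and suppose that
$\tanh(\pi|\theta_a|/2)\le\kappa$ for all $a$, with $0<\kappa<1$. Let $X$ be
supported between the hosts $\pm n$, where there are $k$ impurities. By
(\ref{cauchy}), $\gamma_a(X)$ is the sum of $E_aX_n$ and of the terms
$E_aX_{n+r}-E_aX_{n+r-1}$, $r\ge1$. The $r$th term extends the support by $r$
hosts and has norm at most $30r\kappa^{r-1}\|X\|$. We weight it by
$\kappa^{-r/2}$ and iterate over the $k$ impurities. This shows that
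$\alpha(X)$ is within
\begin{equation}
G^k\kappa^{\ell/2}\|X\|\;,\qquad G=1+30\,\kappa^{-1/2}(1-\kappa^{1/2})^{-2}\;,
\end{equation}
of an operator on the hosts $|j|\le n+\ell$.

We turn to Theorem 2. Existence follows from Theorem 1 with $\Lambda=\{0\}$.
The upper bound in (\ref{sharp}) is (\ref{cauchy}), which holds with $n_0=0$
when $X\in\cA_a$. For uniqueness, note that two such isomorphisms differ by an
automorphism of the pure chain that commutes with $\tau'_t$ and fixes
$\cA_{\le0}$. Suppose that it fixes $\cA_{\le j}$. It then fixes the time
derivative of $e_j^{qq}$, hence $[P_{j,j+1},e_j^{qq}]$, and hence
\[
e_j^{pp}\,[P_{j,j+1},e_j^{qq}]=\pm\,e_j^{pq}e_{j+1}^{qp}\qquad(p\ne q)\;.
\]
Multiplying by $e_j^{sp}$ on the left and by $e_j^{qs}$ on the right shows that
$e_j^{ss}e_{j+1}^{qp}$ is fixed for every state $s$. Summing over $s$ shows
that $e_{j+1}^{qp}$ is fixed. These operators generate the algebra of the site
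$j+1$, so by induction the automorphism is the identity.

For the lower bound, let $T=T_a(\theta)$ be built on the hosts $1,\dots,r$. By
(\ref{inverse}), $\|\alpha(X)-Y\|=\|TXT^{-1}-Y\|$ for $Y\in\cA_{\le r}$. Let
$\sigma^k$, $k=1,2,3$, be twice the spin components of the site $a$. They have
norm one and commute with $\cA_{\le r}$, so
\begin{equation}
\|[\sigma^{k},T^{-1}\sigma^lT]\|=\|[T\sigma^{k}T^{-1},\sigma^l]\|
\le2\Delta_r\;.
\label{comm}
\end{equation}
We restrict these operators to the invariant subspace with no hole on
$a,1,\dots,r$. There $P_{xy}$ is minus the ordinary spin permutation, and
$T_a(\theta)$ is proportional to the matrix $T_a(-\theta)$ of the ungraded
spin-$1/2$ chain. From here to the end of the proof, $T(u)$ denotes that
spin-$1/2$ matrix. Define the $3\times3$ operator matrix $M_r(u)$ by
\begin{equation}
M_r(u)_{kl}=\tfrac12\tr_a\big[\sigma^k\,T(u)^{-1}\sigma^l\,T(u)\big]\;.
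\end{equation}
Conjugating $T^{-1}\sigma^lT$ by $\sigma^{k'}$, $k'\ne k$, reverses the sign of
this entry. So (\ref{comm}) bounds each entry at $u=-\theta$ by $\Delta_r$, and
\begin{equation}
\|M_r(-\theta)\|\le3\Delta_r\;.
\label{MD}
\end{equation}

We claim that $\|M_r(u)\|\ge|\tanh(\pi u/2)|^r$ for $|{\rm Im}\,u|<1/2$. Put
$N_r(u)=M_r(u)/\tanh^r(\pi u/2)$. For spin $1/2$ one has
$F=\frac12\sum_{kl}\sigma_a^k(M_r)_{kl}\,\sigma_b^l$. By the Lemma, $N_r$ is
therefore holomorphic in the strip, with $\|N_r\|\le90r$. The identity on $a$
is unchanged by conjugation with $T$, so $M_{r+r'}$ is the matrix product of
$M_r$ and of a copy of $M_{r'}$ on the next $r'$ sites. Hence
$\|N_{r+r'}\|\le\|N_r\|\|N_{r'}\|$, and the subharmonic functions
$\varphi_r=r^{-1}\log\|N_r\|$ converge pointwise to
\[
\varphi=\inf_r\varphi_r\le0\;.
\]
The convergence is monotone along $r=1,2,4,\dots$, so $\varphi$ is subharmonic
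or identically $-\infty$ \cite{Ransford}. If $\varphi(0)\ge0$, the maximum
principle forces $\varphi\equiv0$. Then $\varphi_r\ge0$ everywhere, which is
the claim.

We bound $\varphi(0)$ with the ground state $\psi$ of the antiferromagnetic
Heisenberg ring of $r$ sites, $r$ a multiple of four. We need two published
facts. First, $\psi$ is a Bethe state with $r/2$ real roots $\lambda_j$, which
come in pairs $\pm\lambda$ \cite{YY}. Its eigenvalue under $\tr_aT(u)$ is
\cite{Faddeev}
\[
[1+y(u)]\prod_j\frac{u-\lambda_j-i/2}{u-\lambda_j+i/2}\;,\qquad
y(u)=\Big(\frac u{u+i}\Big)^r
\prod_j\frac{u-\lambda_j+3i/2}{u-\lambda_j-i/2}\;.
\]
Second, $r^{-1}\sum_jf(\lambda_j)\to\int f(\lambda)\,d\lambda/(2\cosh\pi\lambda)$
for every bounded Lipschitz function $f$ \cite{Kozlowski}. The completeness of
the Pauli matrices gives $\sum_k(M_r)_{kk}=(\tr_aT^{-1})(\tr_aT)-1$, and
$\tr_aT(u)^{-1}=[\tr_aT(\bar u)]^\dagger$. For normalized $\psi$ and $u\to0$ we
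thus have
\[
\Big\langle\psi\Big|\sum_k(M_r)_{kk}\Big|\psi\Big\rangle
=\big[1+\overline{y(\bar u)}\,\big]\big[1+y(u)\big]-1
=2u^r\exp\Big[\sum_jf(\lambda_j)\Big]+O(u^{r+1})\;,
\]
where $f(\lambda)=\frac12\log[(\lambda^2+9/4)/(\lambda^2+1/4)]$. Therefore
$3\|N_r(0)\|\ge2(2/\pi)^r\exp\sum_jf(\lambda_j)$. A Fourier transformation and
Wallis' product give
\[
\int\frac{f(\lambda)\,d\lambda}{2\cosh\pi\lambda}
=\int_0^\infty\frac{e^{-\omega}(1-e^{-\omega})}{\omega(1+e^{-\omega})}\,d\omega
=\sum_{m\ge1}(-1)^{m-1}\log\frac{m+1}m=\log\frac\pi2\;.
\]
So $\varphi(0)\ge0$, and the claim follows. With (\ref{MD}) it gives
$\Delta_r\ge\kappa^r/3$, which completes the proof of Theorem 2.

We now discuss what the theorems imply for the impure chain. An isomorphism of
dynamics maps equilibrium (KMS) states to equilibrium states and ground states
to ground states. At positive temperature, a one dimensional chain with bounded
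interactions of finite range has a single equilibrium state \cite{Araki}. This
applies to the primed chain, after folding the line onto a half line and making
a Jordan-Wigner transformation. By Theorem 1 the impure chain then has a single
equilibrium state as well, and we obtain the following.

(i) For $X_1,\dots,X_m\in\cA_\Lambda$, and at any positive temperature,
chemical potential and field,
\begin{equation}
\langle\tau_{t_1}(X_1)\cdots\tau_{t_m}(X_m)\rangle
=\langle\tau'_{t_1}(X_1)\cdots\tau'_{t_m}(X_m)\rangle'\;.
\end{equation}
The tunneling spectrum and the local spin response of every host site are thus
exactly those of the pure chain, for every arrangement of the impurities. There
are no Friedel oscillations, and any change of the mean charge or magnetization
sits on the impurity sites themselves. Taking for $\Lambda$ one impurity site
shows that its dynamical correlations do not depend on the other impurities.

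(ii) Suppose that no impurity lies between the hosts $0$ and $1$, and take
$\Lambda=\{0,1\}$. With this bond cut, (\ref{pushed}) holds for each half
separately, and $U_n$ conserves the charge and spin of each half. So $\alpha$
also intertwines the evolutions in which the two halves have different time
scales, chemical potentials and fields. It therefore matches the states in
which each half is in its own equilibrium. Now restore the bond. The charge and
spin currents across it belong to $\cA_\Lambda$. The energy current is the
derivative of $H_{01}$ under the evolution of the left half, so $\alpha$ maps
it to its pure counterpart. Consequently the mean currents, the noise and all
higher current correlations equal those of the pure chain, at every time and
for any bias. This remains true if the junction contains a generic
backscatterer $V$ of the Kane-Fisher type \cite{KF} in both chains.

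(iii) The stationary states of the two chains correspond one to one, and
corresponding states have unitarily equivalent time evolutions. The conserved
elements of $\cA$ and $\cA'$ also correspond one to one. Integrable disorder of
any strength thus adds no ground state, no point spectrum and no localized
integral of motion to those of the pure chain. Statements (i) and (ii) use only
the embedding (\ref{inverse}), whereas this one needs the Lemma.

(iv) By (\ref{sharp}), a single impurity is absorbed by the host over the length
\begin{equation}
\xi=\frac1{|\log\tanh(\pi|\theta|/2)|}\;,\qquad
|\theta|=\sqrt{\frac g{1-g}}\;.
\end{equation}
Since $\alpha$ is unique, $\xi$ is a property of the Hamiltonian alone and
refers to no particular state or filling. For $g\to1$ it diverges as
$\frac12e^{\pi|\theta|}$. This Kondo-like factor also appears in the weak-field
magnetization of ref.~\cite{Bares}. At $g=1$ the impurity decouples and the
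construction fails.

In summary, the integrable impurities of the infinite supersymmetric $t-J$
chain can be removed exactly, in any number, by an isomorphism of the
observables, and for a single impurity the range of this isomorphism is known
exactly. Theorem 1 uses only the algebra of graded permutations, so it also
covers the $SU(N)$ chains and the isotropic case of the random Heisenberg chain
of ref.~\cite{EBG}. The isomorphism does not preserve distances. Quantities
defined per unit length, such as free energies, velocities and Drude weights,
therefore do depend on the impurities, in agreement with
refs.~\cite{Bares,KZ,EBG}. The three-body term in (\ref{single}) is essential
to our argument, and we make no claim about the model without it.

\begin{thebibliography}{99}
\bibitem{AJ} N. Andrei and H. Johannesson, Phys. Lett. A {\bf 100}, 108 (1984).
\bibitem{Bares} P.-A. Bares, {\it Exact results for a one dimensional $t-J$
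model with impurity}, cond-mat/9412011.
\bibitem{SSE} P. Schmitteckert, P. Schwab and U. Eckern, Europhys. Lett.
{\bf 30}, 543 (1995).
\bibitem{EPR} H.-P. Eckle, A. Punnoose and R. A. R\"omer, Europhys. Lett.
{\bf 39}, 293 (1997).
\bibitem{BEF} G. Bed\"urftig, F. H. L. Essler and H. Frahm, Phys. Rev. Lett.
{\bf 77}, 5098 (1996); cond-mat/9610222.
\bibitem{KZ} A. Kl\"umper and A. A. Zvyagin, Phys. Rev. Lett. {\bf 81}, 4975
(1998).
\bibitem{EBG} F. H. L. Essler, R. van den Berg and V. Gritsev, {\it Integrable
spin chains with random interactions}, arXiv:1802.08827.
\bibitem{AGV} U. Agrawal, S. Gopalakrishnan and R. Vasseur, {\it Generalized
hydrodynamics, quasiparticle diffusion, and anomalous local relaxation in
random integrable spin chains}, arXiv:1903.03122.
\bibitem{Baxter} R. J. Baxter, Phil. Trans. R. Soc. London A {\bf 289}, 315
(1978).
\bibitem{Bajnok} Z. Bajnok, {\it Equivalences between spin models induced by
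defects}, hep-th/0601107.
\bibitem{Sinha} M. Sinha, T. S. Tavares, A. Roy and H. Saleur,
arXiv:2509.04257.
\bibitem{IMP} E. Ilievski, M. Medenjak and T. Prosen, Phys. Rev. Lett.
{\bf 115}, 120601 (2015).
\bibitem{KW} D. Kretschmann and R. F. Werner, Phys. Rev. A {\bf 72}, 062323
(2005).
\bibitem{KRS} P. P. Kulish, N. Yu. Reshetikhin and E. K. Sklyanin, Lett. Math.
Phys. {\bf 5}, 393 (1981).
\bibitem{LR} E. H. Lieb and D. W. Robinson, Commun. Math. Phys. {\bf 28}, 251
(1972).
\bibitem{NSY} For lattice fermions see B. Nachtergaele, R. Sims and A. Young,
Contemp. Math. {\bf 717}, 93 (2018).
\bibitem{Ransford} T. Ransford, {\it Potential Theory in the Complex Plane}
(Cambridge University Press, 1995), Chap.~2.
\bibitem{YY} C. N. Yang and C. P. Yang, Phys. Rev. {\bf 150}, 321 (1966).
\bibitem{Faddeev} L. D. Faddeev, {\it How algebraic Bethe ansatz works for
integrable model}, hep-th/9605187.
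\bibitem{Kozlowski} K. K. Kozlowski, Commun. Math. Phys. {\bf 357}, 1009
(2018); arXiv:1508.05741.
\bibitem{Araki} H. Araki, Commun. Math. Phys. {\bf 44}, 1 (1975); O. Bratteli
and D. W. Robinson, {\it Operator Algebras and Quantum Statistical Mechanics 2}
(Springer, 1997), Sec.~6.2.
\bibitem{KF} C. L. Kane and M. P. A. Fisher, Phys. Rev. B {\bf 46}, 15233
(1992).
\end{thebibliography}
\end{document}
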